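\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{mythm}[1]{\renewcommand{\theinnerthm}{#1}\begin{innerthm}}{\end{innerthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uO}{\underline{\Omega}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
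\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\RHom}{R\mathcal{H}om}

\begin{document}
\title{Relative Injectivity for Higher Du Bois Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Kov\'acs--Schwede-type injectivity theorem for pairs due to Ning and Nugent. Under their hypothesis, injectivity survives twisting by a semiample line bundle and pushing forward along any proper morphism, and the zeroth cohomology sheaf of the Du Bois complex may be shrunk to the subsheaf generated by exact forms. We give a version for arbitrary pairs, and we compute the kernel when the coefficients are a complex of mixed Hodge modules. Examples show that the statement fails for K\"ahler differentials, for logarithmic poles and for nef line bundles.
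\end{abstract}

\maketitle

\section{Introduction}

Du Bois singularities are defined by comparing the structure sheaf with the zeroth graded piece of the Du Bois complex \cite{DB81}. Much of their theory, including their behavior in families, rests on a theorem of Kov\'acs and Schwede: the dual of this comparison map is always injective on cohomology sheaves \cite{KS16a,KS16b}.

The analogue for the higher graded pieces was proven for local complete intersections in \cite{MP25}, for isolated singularities in \cite{PSV24}, and for all varieties in \cite{Kov25}. Ning and Nugent extended it to pairs. Write $\tO^p_{X,\Sigma}=h^0(\uO^p_{X,\Sigma})$, and let $\DD_X$ denote Grothendieck duality. They show in \cite[Theorem 6.1]{NN25} that if $(X,\Sigma)$ is pre-$(m-1)$-Du Bois, then
\begin{equation}\label{eq-NN}
h^i(\DD_X(\uO^p_{X,\Sigma}))\longrightarrow h^i(\DD_X(\tO^p_{X,\Sigma}))
\end{equation}
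is injective for all $i$ and all $p\le m$. For $\Sigma=\emptyset$, Chen, Dirks and Olano have since found a proof by filtered duality \cite[Theorem C]{CDO26}. Under stronger hypotheses they also treat K\"ahler differentials (see also \cite[Theorem 5.2]{Nin26}) and exterior powers of the cotangent complex.

Our main result draws a stronger conclusion from the hypothesis of Ning and Nugent. It holds over an arbitrary base, and for smaller sheaves.

\begin{mythm}{\ref{thm-main}}
Let $(X,\Sigma)$ be a pre-$(m-1)$-Du Bois pair, $f:X\to S$ a proper morphism, $\sL$ an $f$-semiample line bundle, and $0\le p\le m$. Assume one of the following.
\begin{enumerate}
\item $p\ge1$, and $\sG\subseteq\tO^p_{X,\Sigma}$ is a coherent subsheaf containing $d\,\tO^{p-1}_{X,\Sigma}$.
\item $p=0$, and $\sG\subseteq\tO^0_{X,\Sigma}$ is a coherent subsheaf containing $1$ over $X\setminus\Sigma$.
\item $(X,\Sigma)$ is strict-$(m-1)$-Du Bois, and $\sG=\Omega^p_{X,\Sigma}$.
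\end{enumerate}
Then for all $i$ the natural map
\[
R^if_*\bigl(\DD_X(\uO^p_{X,\Sigma})\otimes\sL\bigr)\longrightarrow R^if_*\bigl(\DD_X(\sG)\otimes\sL\bigr)
\]
is injective.
\end{mythm}

The case $f=\mathrm{id}$ and $\sG=\tO^p_{X,\Sigma}$ is \eqref{eq-NN}. Case (3) with $f=\mathrm{id}$ and $\Sigma=\emptyset$ is \cite[Theorem C(2)]{CDO26}. When $S$ is a point, $\sL$ is trivial, $\Sigma=\emptyset$ and $\sG=\tO^p_X$, we recover the global surjectivity statement of \cite{PSV24}. Case (1) has content even for pre-$m$-Du Bois pairs, where \eqref{eq-NN} is trivially an isomorphism.

The theorem also contains an injectivity theorem of the minimal model program. Let $X$ be smooth, $\Sigma$ an snc divisor, and $D\ge0$ a divisor supported on $\Sigma$. Then (2), with $\sG=\sO_X(-\Sigma-D)$, says that
\[
R^if_*(\omega_X(\Sigma)\otimes\sL)\longrightarrow R^if_*(\omega_X(\Sigma+D)\otimes\sL)
\]
is injective. This is the theorem of Esnault--Viehweg, Ambro and Fujino for reduced boundaries \cite{EV92,Amb14,Fuj13}; see also \cite{Mur24}.

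Theorem \ref{thm-any} extends (1) to every pair, with a truncation of $\uO^p_{X,\Sigma}$ in place of the sheaf $\sG$. We then allow arbitrary coefficients. A complex $K$ of mixed Hodge modules has Du Bois complexes $\uO^p(K)$ and constructible truncations $\tau^c_{>m}K$ (cf.\ Section \ref{sec-coeff}). In this generality injectivity can fail, and the failure comes entirely from the cohomology sheaves of $K$ in degrees above $m$.

\begin{mythm}{\ref{thm-coeff}}
Let $X$ be quasi-projective and let $K\in D^b\MHM(X)$ be pre-$(m-1)$-Du Bois. For $f$ and $\sL$ as above, the kernel of
\[
R^if_*\bigl(\DD_X(\uO^m(K))\otimes\sL\bigr)\longrightarrow R^if_*\bigl(\DD_X(\tau_{\le0}\uO^m(K))\otimes\sL\bigr)
\]
is the image of $R^if_*\bigl(\DD_X(\uO^m(\tau^c_{>m}K))\otimes\sL\bigr)$.
\end{mythm}

This gives an injectivity theorem for the logarithmic complexes $\uO^p_{X,\Sigma}(\log Z)$ of \cite{NN25}, under a condition on local Hodge numbers (Corollary \ref{cor-log}). It gives another for intersection complexes with coefficients (Corollary \ref{cor-IC}). We also remove the assumption that $X$ has rational singularities from \cite[Theorem 6.3]{NN25}.

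\begin{mythm}{\ref{thm-rat}}
A strict-$m$-rational pair is strict-$m$-Du Bois. A pre-$m$-rational pair $(X,\Sigma)$ with $X\setminus\Sigma$ normal is pre-$m$-Du Bois.
\end{mythm}

Section \ref{sec-ex} shows that the obvious further strengthenings of Theorem \ref{thm-main} are false. In (1) one cannot take K\"ahler differentials for $\sG$, even on a normal threefold that is pre-$m$-Du Bois for all $m$. The direct analogue of \eqref{eq-NN} for $\uO^p_{X,\Sigma}(\log Z)$ fails for $m=1$. The hypothesis on the lower graded pieces cannot be dropped, and semiample cannot be weakened to nef.

The proofs use strictness of the Hodge filtration on a dual $\sD$-module. This approach to injectivity is due to Musta\c{t}\u{a} and Popa \cite{MP22}, and it was combined with filtered differential complexes in \cite{CDO26}. Where \cite{CDO26} compares with Hartshorne's algebraic de Rham complex, we use the reconstruction theorem for holonomic $\sD$-modules. All we then need is a splitting of complexes of sheaves of $\CC$-vector spaces, and such a splitting survives proper pushforward.

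\section{Preliminaries}

A \emph{variety} is a reduced separated scheme of finite type over $\CC$. A \emph{pair} $(X,\Sigma)$ is a variety together with a reduced closed subscheme.

\begin{notation}
We put $\DD_X(-)=\RHom_X(-,\omega_X^\bullet)$, which differs from the functor in \cite{NN25} by a shift. For a pair $(X,\Sigma)$ we write $j:U=X\setminus\Sigma\to X$ for the inclusion, and
\[
\uO^\bullet_{X,\Sigma}=\Cone(\uO^\bullet_X\to\uO^\bullet_\Sigma)[-1],\qquad
\uO^p_{X,\Sigma}=\Gr^p_F\uO^\bullet_{X,\Sigma}[p].
\]
The differential induces $\CC$-linear maps $d:h^s(\uO^{p-1}_{X,\Sigma})\to h^s(\uO^p_{X,\Sigma})$. We set
\[
\tO^p_{X,\Sigma}=h^0(\uO^p_{X,\Sigma}),\qquad
\Omega^p_{X,\Sigma}=\ker(\Omega^p_X\to\Omega^p_\Sigma/\mathrm{torsion}).
\]
For $Z\subseteq X$ closed, $\uO^p_{X,\Sigma}(\log Z)$ is defined in the same way from Du Bois' logarithmic complexes of $(X,Z)$ and $(\Sigma,Z\cap\Sigma)$; see \cite[Definition 3.1]{NN25}.
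\end{notation}

\begin{definition}[{\cite[\S4]{NN25}}]\label{def-sings}
A pair is \emph{pre-$m$-Du Bois} if $\tO^p_{X,\Sigma}\to\uO^p_{X,\Sigma}$ is a quasi-isomorphism for all $p\le m$. It is \emph{strict-$m$-Du Bois} if the same holds for $\Omega^p_{X,\Sigma}\to\uO^p_{X,\Sigma}$.

If $X$ has pure dimension $n$, there are natural maps
\[
\Omega^p_{X,\Sigma}\to\uO^p_{X,\Sigma}\to\DD_X(\uO^{n-p}_X(\log\Sigma))[-n].
\]
The pair is \emph{pre-$m$-rational} if the last object has no cohomology in positive degrees for $p\le m$. It is \emph{strict-$m$-rational} if $X$ is normal, $\Sigma$ is a divisor, and the composition is a quasi-isomorphism for $p\le m$.
\end{definition}

\begin{definition}[{cf.\ \cite[\S1]{DB81}}]
A \emph{filtered differential complex} on a variety $Y$ is a bounded complex $A$ of quasi-coherent sheaves, whose differential is a differential operator of order at most one, together with a finite decreasing filtration $F$ by subcomplexes of quasi-coherent subsheaves. We require each $\Gr^qA$ to be $\sO_Y$-linear with coherent cohomology. Morphisms are filtered $\sO_Y$-linear maps of complexes.
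\end{definition}

The rule $dg\wedge a=d(ga)-g\,da$ makes $A$ a differential graded $\Omega_Y^\bullet$-module. We use three functorial operations, all of which commute with cones.

\emph{Analytification.} Differential operators extend to the analytified sheaves, which gives a complex $A^\an$ of sheaves of $\CC$-vector spaces on $Y^\an$.

\emph{Pushforward.} Let $f:Y\to S$ be proper on the support of $A$. The \v{C}ech complex of a finite affine cover gives a filtered differential complex $Rf_*A$ on $S$, with $\Gr^qRf_*A=Rf_*\Gr^qA$. The natural map $(Rf_*A)^\an\to Rf^\an_*A^\an$ is an isomorphism, by GAGA applied to the graded pieces.

\emph{Pullback to a line bundle.} For a line bundle $\sL$ on $Y$, let
\[
\eta:T=\Spec_Y\bigoplus_{k\ge0}\sL^k\to Y,\qquad
A_T=\Omega_T^\bullet\otimes_{\eta^{-1}\Omega_Y^\bullet}\eta^{-1}A,
\]
with the product filtration. In a local fiber coordinate $t$ we have $A_T=\eta^*A\oplus dt\wedge\eta^*A$. Hence there are exact sequences
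\begin{equation}\label{eq-T}
0\to\eta^*\Gr^qA\to\Gr^qA_T\to\eta^*(\Gr^{q-1}A\otimes\sL)[-1]\to0.
\end{equation}
Integration in $t$ shows that $\eta^{-1}A^\an\to A_T^\an$ is a quasi-isomorphism.

\begin{definition}\label{def-hodge}
A filtered differential complex $A$ on $Y$ is \emph{of Hodge type} if it is filtered quasi-isomorphic to one of the following.
\begin{enumerate}
\item[(H1)] The Du Bois complex $\uO^\bullet_{Y,\Sigma}$ of a pair.
\item[(H2)] The filtered de Rham complex $\DR(K)$, with $F^q=F_{-q}$, where $Y$ is smooth and $K\in D^b\MHM(Y)$.
\end{enumerate}
\end{definition}

In (H2) we use the representative $F^{q_0}\DR(K)$ with $q_0\ll0$. Its analytification is the constructible complex underlying $K$, with coefficients extended to $\CC$.

In (H1) we use the following \emph{\v{C}ech model}. Take compatible hyperresolutions of $Y$ and $\Sigma$, with compatible finite affine covers of their components. The alternating \v{C}ech complexes of the sheaves of forms give a bounded double complex $(A^{q,r},d',d'')$ with $q,r\ge0$. Here $d'$ is the exterior derivative, $d''$ is $\sO_Y$-linear, and $A^{q,\bullet}$ represents $\uO^q_{Y,\Sigma}$. We let $A$ be the total complex, filtered by $q$. It contains $\tO^\bullet_{Y,\Sigma}=\ker(A^{\bullet,0}\to A^{\bullet,1})$ as a subcomplex. By \cite[Th\'eor\`eme 4.5]{DB81}, the closed section $1$ of $A^{0,0}$ over $U=Y\setminus\Sigma$ defines a quasi-isomorphism
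\begin{equation}\label{eq-const}
j_!\CC_U\longrightarrow A^\an.
\end{equation}

If $A$ is of Hodge type, then so is $A_T$. In case (H1) it is the \v{C}ech model of $(T,\eta^{-1}\Sigma)$ for the pulled back hyperresolutions and covers. In case (H2) it represents $\DR(\eta^*K)$.

We recall two results on $\sD$-modules. For a complex $M$ of right $\sD$-modules on a smooth variety $S$, put $\Sol(M)=\RHom_{\sD}(M^\an,\omega_S^\an)$. Filtrations on $\sD$-modules are increasing, exhaustive and bounded below. A filtered complex $M$ is \emph{strict} if all the maps $h^i(F_qM)\to h^i(M)$ are injective.

\begin{theorem}[Saito]\label{thm-saito}
Let $S$ be smooth. For a filtered differential complex $A$ on $S$, let $M(A)$ be the filtered dual of the complex of right $\sD_S$-modules $A\otimes_{\sO_S}\sD_S$.
\begin{enumerate}
\item The complex $M(A)$ has coherent cohomology, and there are isomorphisms, natural in $A$,
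\[
\Gr^F_q\DR(M(A))\simeq\DD_S(\Gr^qA),\qquad \Sol(M(A))\simeq A^\an[-\dim S].
\]
\item If $A$ is of Hodge type on $Y$ and $f:Y\to S$ is proper on its support, then $M(Rf_*A)$ underlies an object of $D^b\MHM(S)$. In particular it is strict and has holonomic cohomology.
\end{enumerate}
\end{theorem}

For (1) see \cite[\S\S2.2--2.4]{Sai88} and \cite[Proposition 4.2.1]{HTT08}. Part (2) follows from \cite[Theorems 0.1 and 0.2]{Sai00}, by which $\uO^\bullet_{Y,\Sigma}$ corresponds to $j_!\QQ^H_U$, and from the stability of mixed Hodge modules under direct image and duality \cite{Sai90}.

\begin{theorem}[Kashiwara--Kawai, Mebkhout]\label{thm-rec}
If $M$ is bounded with holonomic cohomology, then the biduality morphism
\[
\beta_M:M^\an\longrightarrow\RHom_\CC(\Sol(M),\omega_S^\an)
\]
is injective on cohomology sheaves.
\end{theorem}

Indeed, the reconstruction theorem identifies the target with $M^\an\otimes_\sD\sD^\infty$, and the ring $\sD^\infty$ of operators of infinite order is faithfully flat over $\sD$. See \cite[\S1.4]{KK81} and \cite[\S3.4]{Bjo93}.

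The next lemma is the way strictness enters; compare \cite{MP22,CDO26}.

\begin{lemma}\label{lem-lowest}
Let $\psi:N\to M$ be a morphism in the bounded filtered derived category of $\sD_S$-modules. Assume that $M$ is strict, that $\Gr^F_q\DR(N)\simeq0$ for $q<m$, and that $h^i(N)\to h^i(M)$ is zero for all $i$. Then $\Gr^F_m\DR(\psi)$ is zero on cohomology sheaves.
\end{lemma}

\begin{proof}
The complex $\Gr^F_q\DR(N)$ is the total complex of the $\Gr^F_{q-r}N\otimes\bigwedge^rT_S$, $r\ge0$. By ascending induction on $q$, the complex $\Gr^F_qN$ is acyclic for $q<m$. Therefore $F_mN\to\Gr^F_m\DR(N)$ is a quasi-isomorphism, and $\Gr^F_m\DR(\psi)$ factors through $F_mN\to F_mM$. The composition $h^i(F_mN)\to h^i(F_mM)\to h^i(M)$ factors through $h^i(N)\to h^i(M)$, so it vanishes. Its second arrow is injective, so its first arrow vanishes.
\end{proof}

\section{Du Bois Complex with Coefficients}\label{sec-coeff}

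In this section $X$ is quasi-projective. The category $D^b\MHM(X)$ has a t-structure lifting the standard one on constructible complexes \cite[4.6]{Sai90}. We denote its truncations by $\tau^c$. For a closed point $i_x:\{x\}\to X$, we write $H^k(K_x)$ for the mixed Hodge structure $H^k(i_x^*K)$.

\begin{definition}
For $K\in D^b\MHM(X)$ and $p\in\mathbb Z$, put
\[
\uO^p(K)=\Gr^F_{-p}\DR(K)[p]\in D^b_{\rm coh}(X).
\]
We call $K$ \emph{pre-$m$-Du Bois} if $h^i(\uO^p(K))=0$ for all $i>0$ and all $p\le m$.
\end{definition}

The functors $\uO^p$ are exact, do not depend on an embedding of $X$, and commute with proper direct images \cite[\S1]{Sai00}. Let $j_Z$ be the inclusion of $X\setminus Z$. By \cite[Theorem 0.2]{Sai00},
\begin{equation}\label{eq-triple}
\uO^p(j_!\QQ^H_U)\simeq\uO^p_{X,\Sigma},\qquad
\uO^p(j_{Z*}j_Z^*j_!\QQ^H_U)\simeq\uO^p_{X,\Sigma}(\log Z).
\end{equation}

\begin{lemma}\label{lem-stalks}
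Let $K\in D^b\MHM(X)$ and $a,l\in\mathbb Z$.
\begin{enumerate}
\item If $H^k(K_x)=0$ for all $x$ and all $k<a$, then $\uO^q(K)\in D^{\ge a-q}$ for all $q$.
\item If $\Gr_F^qH^k(K_x)=0$ for all $x$, all $k$ and all $q\le l$, then $\uO^q(K)\simeq0$ for $q\le l$.
\item If $\uO^q(K)\in D^{<a-q}$ for all $q\le l$, then $\Gr^q_FH^a(K_x)=0$ for all $x$ and all $q\le l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stratify $X$ by smooth subvarieties $j_W:W\to X$ on which the cohomology sheaves of $K$ are local systems. Then $K$ is a successive extension of objects $j_{W!}\mathbb V[-k]$, where $\mathbb V$ is an admissible variation of mixed Hodge structure with fibers $H^k(K_x)$. Write $j_W=\pi\circ j'$, where $\pi:\overline W\to X$ is proper, $\overline W$ is smooth, and $j'$ is the inclusion of the complement of an snc divisor $E$.

By \cite[3.11]{Sai90}, $\Gr^F_{-q}\DR(j'_!\mathbb V)$ is represented by a complex whose term in degree $r\ge0$ is
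\[
\Omega^r_{\overline W}(\log E)\otimes\Gr_F^{q-r}\overline{\mathscr V}.
\]
Here $\overline{\mathscr V}$ is a Deligne extension of $\mathbb V\otimes\sO_W$, and its graded pieces are locally free. This complex lies in $D^{\ge0}$. It vanishes for $q\le l$ under the assumption of (2). Applying $R\pi_*$ gives (1) and (2).

For (3), embed $X$ in a smooth variety and let $A=\DR(K)$. By assumption $A^\an/F^{l+1}$ has cohomology only in degrees less than $a$. The morphism $K\to i_{x*}i_x^*K$ factors the quotient map of $H^a(K_x)$ as
\[
H^a(K_x)=h^a(A^\an)_x\to h^a(A^\an/F^{l+1})_x\to H^a(K_x)/F^{l+1}.
\]
The middle term is zero, hence so is the last.
\end{proof}

\begin{proposition}\label{prop-trunc}
Let $K$ be pre-$(m-1)$-Du Bois, and put $K'=\tau^c_{\le m}K$ and $K''=\tau^c_{>m}K$. Then $\uO^q(K'')\simeq0$ for $q<m$, the object $K'$ is pre-$(m-1)$-Du Bois, and
\[
\tau_{\le0}\uO^m(K')\longrightarrow\tau_{\le0}\uO^m(K)
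\]
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-stalks}(3), $\Gr^q_FH^k(K_x)=0$ whenever $q<m\le k$. So Lemma \ref{lem-stalks}(2) applies to $K''$ with $l=m-1$, which is the first claim. The second follows from the triangle $K'\to K\to K''\xrightarrow{+1}$. The third follows from the same triangle, because $\uO^m(K'')\in D^{\ge1}$ by Lemma \ref{lem-stalks}(1).
\end{proof}

\section{Injectivity Theorems and Applications}

Throughout this section $f:X\to S$ is a proper morphism of varieties and $\sL$ is an $f$-semiample line bundle. For $G\in D^b_{\rm coh}(X)$ we abbreviate
\[
\Phi^i(G)=R^if_*\bigl(\DD_X(G)\otimes\sL\bigr).
\]

\begin{theorem}\label{thm-main}
Let $(X,\Sigma)$ be a pre-$(m-1)$-Du Bois pair and $0\le p\le m$. Assume one of the following.
\begin{enumerate}
\item $p\ge1$, and $\sG\subseteq\tO^p_{X,\Sigma}$ is a coherent subsheaf containing $d\,\tO^{p-1}_{X,\Sigma}$.
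\item $p=0$, and $\sG\subseteq\tO^0_{X,\Sigma}$ is a coherent subsheaf containing $1$ over $X\setminus\Sigma$.
\item $(X,\Sigma)$ is strict-$(m-1)$-Du Bois, and $\sG=\Omega^p_{X,\Sigma}$.
\end{enumerate}
Then $\Phi^i(\uO^p_{X,\Sigma})\to\Phi^i(\sG)$ is injective for all $i$.
\end{theorem}

Part (1) is the case $s=0$ of a statement about all pairs. For a complex $G$ and a coherent subsheaf $\sG\subseteq h^s(G)$, define $\tau_\sG G$ by the exact triangle
\[
\tau_\sG G\to\tau_{\le s}G\to(h^s(G)/\sG)[-s]\xrightarrow{+1}.
\]

\begin{theorem}\label{thm-any}
Let $(X,\Sigma)$ be any pair and $p\ge1$. Choose $s\ge0$ such that $h^r(\uO^q_{X,\Sigma})=0$ for all $r>s$ and $q<p$. Let $\sG\subseteq h^s(\uO^p_{X,\Sigma})$ be a coherent subsheaf containing $d\,h^s(\uO^{p-1}_{X,\Sigma})$. Then $\Phi^i(\uO^p_{X,\Sigma})\to\Phi^i(\tau_\sG\uO^p_{X,\Sigma})$ is injective for all $i$.
\end{theorem}

\begin{theorem}\label{thm-coeff}
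Let $X$ be quasi-projective and let $K\in D^b\MHM(X)$ be pre-$(m-1)$-Du Bois. Then for all $i$ the sequence
\[
\Phi^i(\uO^m(\tau^c_{>m}K))\longrightarrow\Phi^i(\uO^m(K))\longrightarrow\Phi^i(\tau_{\le0}\uO^m(K))
\]
is exact.
\end{theorem}

These three theorems are proven in Appendix \ref{sec-proof}.

\begin{remark}\label{rmk-local}
By Grothendieck duality and local duality, a morphism $G\to G'$ induces injections on all $\Phi^i$ if and only if
\[
H^i_{f^{-1}(y)}(X,G\otimes\sL^{-1})\longrightarrow H^i_{f^{-1}(y)}(X,G'\otimes\sL^{-1})
\]
is surjective for all $i$ and all closed points $y\in S$.
\end{remark}

\begin{corollary}\label{cor-log}
Let $(X,\Sigma)$ be a quasi-projective pair, $Z\subseteq X$ a closed subset, and $m\ge0$. Assume that $\uO^q_{X,\Sigma}(\log Z)$ has no higher cohomology for $q<m$. Assume also that
\[
\Gr^m_FH^k\bigl(B_x\setminus Z,\,(B_x\cap\Sigma)\setminus Z;\CC\bigr)=0
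\]
for all $k>m$ and $x\in Z$, where $B_x$ is the intersection of $X$ with a small ball around $x$. Then for all $i$ the map
\[
\Phi^i(\uO^m_{X,\Sigma}(\log Z))\longrightarrow\Phi^i\bigl(h^0(\uO^m_{X,\Sigma}(\log Z))\bigr)
\]
is injective.
\end{corollary}

\begin{proof}
Let $K=j_{Z*}j_Z^*j_!\QQ^H_U$. Its stalks on $Z$ are the relative cohomology groups above, and outside $Z$ it is a sheaf in degree $0$. By the assumptions and Lemma \ref{lem-stalks}(3), the stalks of $\tau^c_{>m}K$ have $\Gr^q_F=0$ for $q\le m$. So $\uO^m(\tau^c_{>m}K)\simeq0$ by Lemma \ref{lem-stalks}(2). Now use \eqref{eq-triple} and Theorem \ref{thm-coeff}.
\end{proof}

For constant coefficients, the next statement should be compared with \cite[Conjecture 10.1]{PSV24}, which follows from \cite{Kov25}.

\begin{corollary}\label{cor-IC}
Let $X$ be irreducible of dimension $n$, and let $K[n]$ be a pure Hodge module with strict support $X$. If $m\ge0$ and $K$ is pre-$(m-1)$-Du Bois, then $\DD_X(\uO^m(K))\to\DD_X(\tau_{\le0}\uO^m(K))$ is injective on cohomology sheaves.
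\end{corollary}

\begin{proof}
We may assume that $X$ is affine and embedded in a smooth variety. Let $\psi:N\to M$ be the morphism of filtered complexes underlying the dual of $K\to\tau^c_{>m}K$. The support of $N$ is a proper subset of $X$, while $M$ is a shifted module with strict support $X$. Hence $\psi$ is zero on cohomology. By Proposition \ref{prop-trunc} and Lemma \ref{lem-lowest}, the first arrow in Theorem \ref{thm-coeff} vanishes for $f=\mathrm{id}$.
\end{proof}

Case (3) of Theorem \ref{thm-main} gives the strict counterpart of the splitting criterion \cite[Theorem 6.2]{NN25}, by the same argument.

\begin{corollary}\label{cor-split}
If $\Omega^p_{X,\Sigma}\to\uO^p_{X,\Sigma}$ has a left inverse for each $p\le m$, then $(X,\Sigma)$ is strict-$m$-Du Bois.
\end{corollary}

\begin{proof}
By induction the pair is strict-$(m-1)$-Du Bois. The dual of $\Omega^m_{X,\Sigma}\to\uO^m_{X,\Sigma}$ is surjective on cohomology because of the splitting, and injective by Theorem \ref{thm-main}(3). We conclude by biduality.
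\end{proof}

\begin{theorem}\label{thm-rat}
A strict-$m$-rational pair is strict-$m$-Du Bois. A pre-$m$-rational pair $(X,\Sigma)$ with $X\setminus\Sigma$ normal is pre-$m$-Du Bois.
\end{theorem}

\begin{proof}
The first statement follows from Definition \ref{def-sings} and Corollary \ref{cor-split}.

For the second we may assume that $X$ is affine, of pure dimension $n$. Let $D_U=\mathbf D(\QQ^H_U)(-n)[-2n]$, where $\mathbf D$ is duality of mixed Hodge modules. Let $R$ be the cone of the natural morphism $\QQ^H_U\to D_U$. The variety $U$ is normal and pre-$m$-rational. For such a variety the induced maps
\[
\uO^p_U\to\uO^p(D_U)=\DD_U(\uO^{n-p}_U)[-n]
\]
are quasi-isomorphisms for $p\le m$; see \cite[Theorem B]{SVV23} and \cite[Theorem 2.7]{BPS26}. Thus $\uO^p(R)\simeq0$ for $p\le m$.

By Lemma \ref{lem-stalks}(3), all stalks of $R$, and hence of $j_!R$, have $\Gr^p_F=0$ for $p\le m$. Lemma \ref{lem-stalks}(2) now gives
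\[
\uO^p_{X,\Sigma}\simeq\uO^p(j_!D_U)\simeq\DD_X(\uO^{n-p}_X(\log\Sigma))[-n]\qquad(p\le m).
\]
(For $p=0$ compare \cite{Par23}.) The right side has no higher cohomology by assumption.
\end{proof}

\section{Counterexamples}\label{sec-ex}

The first three examples concern $f=\mathrm{id}$. By Remark \ref{rmk-local}, it is enough to show that a map on local cohomology is not surjective.

\begin{example}[K\"ahler differentials]
Let $P$ be an abelian surface, and let $\mathscr H$ be the pullback to $P$ of an ample line bundle on $P/\pm1$. Let $X'$ be the cone over $(P,\mathscr H)$, with vertex $x'$, and let $X=X'/\pm1$, with vertex $x$. We claim that the normal threefold $X$ is pre-$m$-Du Bois for all $m$, and that
\[
H^1_x(\sG)\to H^1_x(\tO^2_X)
\]
is not surjective, where $\sG$ is the image of $\Omega^2_X$. Hence Theorem \ref{thm-main}(1) fails both for $\sG$ and for $\Omega_X^2$.

Let $\pi:T=\Spec_P\bigoplus_{k\ge0}\mathscr H^k\to X'$ be the standard resolution, with exceptional divisor $E$. Then $\uO^p_{X',x'}\simeq R\pi_*\Omega^p_T(\log E)(-E)$. The bundle $\Omega^p_T(\log E)$ is a successive extension of trivial bundles, and
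\[
H^i(T,\sO_T(-E))=\bigoplus_{k\ge1}H^i(P,\mathscr H^k)=0\qquad(i>0).
\]
So $X'$ is pre-$m$-Du Bois for all $m$. The same holds for $X$, because $\uO^p_X$ is the invariant part of the pushforward of $\uO^p_{X'}$ (see \cite[\S6]{NN25}). The formula also shows that $\Gamma(X,\tO^2_X)$ lives in positive degrees for the grading of the cone.

A nonzero $2$-form on $P$ pulls back to a nowhere vanishing invariant form $\omega$ on $X'\setminus x'$. It is a section of $\tO_X^2$ over $X\setminus x$ of degree $0$. If the map above were surjective, $\omega$ would be the sum of a section of $\sG$ over $X\setminus x$ and an element of $\Gamma(X,\tO^2_X)$. Taking degree $0$ parts, $\omega$ would be a section of $\sG$.

Consider a point of $X'\setminus x'$ over the origin of $P$. The involution fixes it and acts on its cotangent space with eigenvalues $-1,-1,1$. The differentials of invariant functions span at most a line there. So every section of $\sG$ pulls back to a form vanishing at this point, whereas $\omega$ does not vanish.
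\end{example}

The next two examples use the following observation. Let $X$ be affine, $G\in D^{\ge0}_{\rm coh}(X)$ and $i>0$. Since $H^i(X,h^0(G))=0$,
\begin{equation}\label{eq-test}
\text{if $H^i_x(h^0(G))\to H^i_x(G)$ is onto, then $H^i_x(G)\to H^i(X,G)$ is zero.}
\end{equation}

\begin{example}[No hypothesis on the lower pieces]\label{ex-surface}
Let $g_4=z_1^4+z_2^4+z_3^4$ and $g_5=z_1^2z_2^2z_3$. Let $\Sigma$ be an affine neighborhood of the origin $x$ in $\{g_4+g_5=0\}$ containing no other singular point. Blowing up $x$ gives a resolution $\rho:\tS\to\Sigma$. Its exceptional curve is the Fermat quartic $E\subset\PP^2$, with conormal bundle $\sO_E(1)\simeq\omega_E$. We claim that
\begin{equation}\label{eq-form}
H^0(\tS,\Omega^1_{\tS})\to H^0(E,\Omega^1_E)\quad\text{is not surjective.}
\end{equation}
Obstructions of this kind were studied by Wahl \cite{Wah85}.

In the total space of $\sO_{\PP^2}(-1)$, with tautological coordinate $t$, the surface $\tS$ has equation $g_4+tg_5=0$. Along $E$ the differential of this equation is $dg_4+g_5\,dt$. Hence the class $\xi\in H^1(E,T_E(1))$ of the conormal sequence
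\[
0\to\sO_E(1)\to\Omega^1_{\tS}|_E\to\Omega^1_E\to0
\]
is, up to sign, the image of $g_5$ under the connecting map $\delta$ of
\[
0\to T_E(1)\to T_{\PP^2}(1)|_E\to\sO_E(5)\to0.
\]
By the Euler sequence, $H^1(T_{\PP^2}(1)|_E)$ is a quotient of $H^1(\sO_E(2))^{\oplus3}=0$, so $\delta$ is surjective. It kills the Jacobian ideal $J=(z_1^3,z_2^3,z_3^3)$. Both $(\CC[z_1,z_2,z_3]/J)_5$ and $H^1(T_E(1))\simeq H^1(\sO_E)$ have dimension $3$, so $\delta$ induces an isomorphism between them. As $g_5\notin J$, we get $\xi\ne0$. By Serre duality some $1$-form on $E$ has nonzero cup product with $\xi$. That form does not lift to $\Omega^1_{\tS}|_E$, which proves \eqref{eq-form}.

Now $\uO^1_\Sigma\simeq R\rho_*\Omega^1_{\tS}(\log E)(-E)$, and there is an exact sequence
\begin{equation}\label{eq-restr}
0\to\Omega^1_{\tS}(\log E)(-E)\to\Omega^1_{\tS}\to\Omega^1_E\to0.
\end{equation}
The boundary of a form that does not extend is a class in $H^1_x(\uO^1_\Sigma)$ with nonzero image in $H^1(\Sigma,\uO^1_\Sigma)$. By \eqref{eq-test}, the injectivity of \eqref{eq-NN} fails for $(\Sigma,\emptyset)$ and $p=1$.
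\end{example}

\begin{example}[Logarithmic poles]
Keep the notation of Example \ref{ex-surface}, and put
\[
T=\Spec_{\tS}\bigoplus_{k\ge0}\sO_{\tS}(-2kE),\qquad X=\Spec\Gamma(T,\sO_T).
\]
Then $X$ is a normal threefold, and $\Sigma\subset X$ is cut out by the elements of positive degree. The morphism $T\to X$ is projective and is an isomorphism over $X\setminus x$. Its fiber over $x$ is the curve $E$ inside the zero section $\tS_0$. Let $Z=\{x\}$ and $G^p=\uO^p_{X,\Sigma}(\log Z)$. We show that $G^0$ has no higher cohomology, and that $\DD_X(G^1)\to\DD_X(h^0(G^1))$ is nevertheless not injective on cohomology.

Let $\sigma:\tX\to T$ be the blowup of $E$, with exceptional divisor $D$, and let $\pi:\tX\to X$ be the composition. The strict transform of $\tS_0$ is a copy of $\tS$ meeting $D$ transversally along $E$. We have $G^p\simeq R\pi_*\mathscr F^p$, where
\begin{equation}\label{eq-F}
0\to\mathscr F^p\to\Omega^p_{\tX}(\log D)\to\Omega^p_{\tS}(\log E)\to0.
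\end{equation}
Since $\mathscr F^0=\sigma^*\sO_T(-\tS_0)\otimes\sO_{\tX}(D)$ and $R\sigma_*\sO_{\tX}(D)\simeq\sO_T$, we get
\[
H^i(X,G^0)=\bigoplus_{k\ge1}H^i(\tS,\sO_{\tS}(-2kE)).
\]
This vanishes for $i>0$, because $H^1(E,\sO_E(l))=0$ for $l\ge2$.

The residue sequence $0\to\Omega^1_{\tS}\to\Omega^1_{\tS}(\log E)\to\sO_E\to0$ is dual to \eqref{eq-restr}. So its connecting map $H^1(E,\sO_E)\to H^2_E(\tS,\Omega^1_{\tS})$ is Matlis dual to the map in \eqref{eq-form}, and is not injective. Therefore there is a class $\alpha\in H^1_E(\tS,\Omega^1_{\tS}(\log E))$ with nonzero residue in $H^1(E,\sO_E)$.

On the other hand, $\sigma$ blows up a smooth center of codimension two, so $\Omega^1_T\to R\sigma_*\Omega^1_{\tX}(\log D)$ is a quasi-isomorphism. Thus every class in $H^1(\tX,\Omega^1_{\tX}(\log D))$ comes from $H^1(\tX,\Omega^1_{\tX})$ and has residue zero. It follows that the image of $\alpha$ in $H^1(\tS,\Omega^1_{\tS}(\log E))$ does not lift to $\tX$. The boundary of $\alpha$ under \eqref{eq-F} is then a class in $H^2_x(G^1)$ with nonzero image in $H^2(X,G^1)$, and \eqref{eq-test} applies.

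In particular, the condition on Hodge numbers in Corollary \ref{cor-log} cannot be omitted.
\end{example}

\begin{example}[Nef line bundles]
This is a well-known example of Serre. Let $X$ be the ruled surface over an elliptic curve given by the nonsplit self-extension of the trivial bundle. Let $\Sigma$ be the section with trivial normal bundle. Then $\omega_X\simeq\sO_X(-2\Sigma)$, the line bundle $\sL=\sO_X(\Sigma)$ is nef, and $h^0(X,\sL)=1$. Take $S$ to be a point, $p=0$ and $\sG=\sO_X(-2\Sigma)$. One of the maps in Theorem \ref{thm-main} is $H^1(X,\sO_X)\to H^1(X,\sO_X(\Sigma))$, whose kernel is $H^0(\Sigma,\sO_\Sigma)\ne0$.
\end{example}

\appendix
\section{Proof of the Injectivity Theorems}\label{sec-proof}

All three theorems follow from one statement.

\begin{theorem}\label{thm-key}
Let $u:B\to A$ be a morphism of filtered differential complexes on a variety $Y$. Let $f:Y\to S$ be proper on their supports, and let $\sL$ be an $f$-semiample line bundle on $Y$. Assume that
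\begin{enumerate}
\item[(a)] $A$ is of Hodge type;
\item[(b)] $u^\an$ has a right inverse in the derived category of sheaves of $\CC$-vector spaces on $Y^\an$;
\item[(c)] $\Gr^qu$ is a quasi-isomorphism for $q<m$.
\end{enumerate}
Then for all $i$ the map
\[
R^if_*(\DD_Y(\Gr^mA)\otimes\sL)\longrightarrow R^if_*(\DD_Y(\Gr^mB)\otimes\sL)
\]
is injective.
\end{theorem}

\begin{proof}
Let $\phi:A\to C=\Cone(u)$ be the natural morphism. Condition (b) says that $\phi^\an=0$ in the derived category, and (c) says that $\Gr^qC\simeq0$ for $q<m$. By the long exact sequence, we must show that
\begin{equation}\label{eq-zero}
R^if_*(\DD_Y(\Gr^mC)\otimes\sL)\longrightarrow R^if_*(\DD_Y(\Gr^mA)\otimes\sL)
\end{equation}
is zero for all $i$. This is local on $S$. So we may assume that $S$ is affine and that some power $\sL^e$, $e\ge1$, is generated by global sections $s_1,\dots,s_r$. After composing $f$ with a closed embedding, we may assume that $S$ is an affine space.

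\emph{Step 1: $\sL$ is trivial.} Consider the morphism
\[
\psi:N=M(Rf_*C)\longrightarrow M=M(Rf_*A)
\]
induced by $\phi$. By Theorem \ref{thm-saito}(1), $\Sol(\psi)$ is a shift of $(Rf_*\phi)^\an=Rf_*^\an(\phi^\an)$, so it is zero. The biduality morphism is defined and natural for all bounded complexes. Hence
\[
\beta_M\circ\psi^\an=\RHom_\CC(\Sol(\psi),\omega_S^\an)\circ\beta_N=0.
\]
By (a) and Theorem \ref{thm-saito}(2), $M$ is strict with holonomic cohomology. Theorem \ref{thm-rec} shows that $\psi^\an$ is zero on cohomology sheaves. Since analytification is exact and faithful, so is $\psi$.

By Theorem \ref{thm-saito}(1) and Grothendieck duality, $\Gr^F_q\DR(\psi)$ is the morphism
\[
Rf_*\DD_Y(\Gr^qC)\longrightarrow Rf_*\DD_Y(\Gr^qA).
\]
Its source vanishes for $q<m$. Lemma \ref{lem-lowest} now says that \eqref{eq-zero} is zero.

\emph{Step 2: the general case.} Let $\eta:T=\Spec_Y\bigoplus_{k\ge0}\sL^k\to Y$. The sections $s_1,\dots,s_r$ are functions on $T$. They define a finite morphism $T\to Y\times\mathbb A^r$, because locally one of them is a unit times $t^e$. Hence the induced morphism $T\to S\times\mathbb A^r$ is proper on the supports of $A_T$ and $B_T$.

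The morphism $u_T:B_T\to A_T$ satisfies (a). It satisfies (b) because $u_T^\an\simeq\eta^{-1}u^\an$, and it satisfies (c) by \eqref{eq-T}. As $S\times\mathbb A^r$ is affine, Step 1 shows that the top arrow of the commutative square
\[
\begin{array}{ccc}
H^i(T,\DD_T(\Gr^mC_T))&\longrightarrow&H^i(T,\DD_T(\Gr^mA_T))\\
\downarrow&&\downarrow\\
H^i(T,\DD_T(\eta^*\Gr^mC))&\longrightarrow&H^i(T,\DD_T(\eta^*\Gr^mA))
\end{array}
\]
is zero. The left arrow is an isomorphism by \eqref{eq-T}, since $\Gr^{m-1}C\simeq0$. So the bottom arrow is zero.

Finally, $\omega_T^\bullet\simeq\eta^*(\omega_Y^\bullet\otimes\sL)[1]$. Therefore, naturally in $G\in D^b_{\rm coh}(Y)$,
\[
H^i(T,\DD_T(\eta^*G))\simeq\bigoplus_{k\ge1}H^{i+1}(Y,\DD_Y(G)\otimes\sL^k).
\]
The summand $k=1$ gives the vanishing of \eqref{eq-zero}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-any}]
Let $A$ be the \v{C}ech model of $\uO^\bullet_{X,\Sigma}$. A morphism $u:B\to A$ satisfies (b) as soon as some closed section of $B^0$ over $U$ maps to $1$. Indeed, such a section factors the quasi-isomorphism \eqref{eq-const} through $u^\an$.

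In the situation of Theorem \ref{thm-any}, let $Z^q=\ker(d'':A^{q,s}\to A^{q,s+1})$, and let $Z_\sG\subseteq Z^p$ be the preimage of $\sG\subseteq h^s(\uO^p_{X,\Sigma})$. Define
\[
B^{q,r}=\begin{cases}
A^{q,r}&\text{if } r<s,\\
Z^q&\text{if } r=s \text{ and } q\ne p,\\
Z_\sG&\text{if } r=s \text{ and } q=p,\\
0&\text{if } r>s.
\end{cases}
\]
These quasi-coherent subsheaves are stable under $d''$. They are stable under $d'$ as well, since the assumption on $\sG$ says that $d'Z^{p-1}\subseteq Z_\sG$. So their total complex $B$ is a filtered differential subcomplex of $A$. As $p\ge1$, it contains $1$ over $U$.

For $q<p$, the inclusion $B^{q,\bullet}=\tau_{\le s}A^{q,\bullet}\subseteq A^{q,\bullet}$ is a quasi-isomorphism by the choice of $s$. The complex $B^{p,\bullet}$ represents $\tau_\sG\uO^p_{X,\Sigma}$. Theorem \ref{thm-key}, with $m=p$, now gives Theorem \ref{thm-any}. Taking $s=0$ gives Theorem \ref{thm-main}(1).

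For (2), use the same construction with $p=s=0$. This time $B$ contains $1$ over $U$ by assumption. For (3), apply Theorem \ref{thm-key} to the composition $\Omega^\bullet_{X,\Sigma}\to\tO^\bullet_{X,\Sigma}\subseteq A$, where the source is filtered by degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coeff}]
Let $K'$ and $K''$ be as in Proposition \ref{prop-trunc}. The sequence
\[
\Phi^i(\uO^m(K''))\to\Phi^i(\uO^m(K))\to\Phi^i(\uO^m(K'))
\]
is exact, and $\tau_{\le0}\uO^m(K')\simeq\tau_{\le0}\uO^m(K)$. So it suffices to show that
\[
\Phi^i(\uO^m(K'))\longrightarrow\Phi^i(\tau_{\le0}\uO^m(K'))
\]
is injective.

As before, we may assume that $S$ is an affine space and that $\sL^e$ is the pullback of $\sO(1)$ under a morphism $X\to\PP^{r-1}$. Writing $\sL$ as a difference of very ample line bundles, we find a closed embedding of $X$ in a smooth variety $Y_0$ to which $\sL$ extends. Let $Y$ be the $\mathbb G_m$-bundle of isomorphisms $\sL^e\simeq\sO(1)$ over $Y_0\times\PP^{r-1}\times S$. Then $Y$ is smooth and contains $X$ as a closed subvariety. Both $f$ and $\sL$ extend to $Y$, and $\sL^e$ is globally generated there.

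Let $A=\DR(K')$ on $Y$, formed from a complex of modules supported on $X$. Following Deligne's d\'ecalage, put
\[
B^k=\{a\in F^kA^k: da\in F^{k+1}A^{k+1}\}+F^{m+1}A^k,
\]
with the induced filtration. This is a subcomplex of $A$. Its terms are quasi-coherent $\sO_Y$-submodules, because $\Gr d$ is $\sO_Y$-linear. Directly from the definition,
\[
\Gr^qB=\tau_{\le q}\Gr^qA\quad(q\le m),\qquad \Gr^qB=\Gr^qA\quad(q>m).
\]
Recall that $\Gr^qA=\uO^q(K')[-q]$ and that $K'$ is pre-$(m-1)$-Du Bois. So the inclusion $u:B\to A$ satisfies (c), and $(A/B)^\an\simeq(\tau_{>m}\Gr^mA)^\an$ has cohomology only in degrees greater than $m$.

The complex $A^\an$ underlies $K'=\tau^c_{\le m}K$, so it has cohomology only in degrees at most $m$. Hence $A^\an\to(A/B)^\an$ is zero in the derived category, which gives (b). Theorem \ref{thm-key} finishes the proof.
\end{proof}

\end{document}
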